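\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fM}{\mathfrak M}
\newcommand{\QH}{\mathfrak{QH}_X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Mb}{\overline M}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tr}{{\rm Tr}}
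\newcommand{\Div}{{\rm Div}}

\begin{document}
\title{Stability of the quantum cohomology rings of Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the quantum product on the Hilbert scheme $\Xn$ is stable in $n$, for every smooth projective surface $X$ and every curve class, as Li, Qin and Wang expected. The resulting quantum Hilbert ring is a completed free super-commutative algebra. The classical bound on the number of points in a product fails in quantum cohomology. We find a corrected bound, and show that it is attained in every effective class on a del Pezzo surface and in large multiples of ample classes whenever $p_g=0$.
\end{abstract}

\section{Introduction}

Nakajima \cite{Nak} and Grojnowski \cite{Gro} identified the total cohomology of the Hilbert schemes $\Xn$ of points on a projective surface $X$ with a Fock space, and Lehn \cite{Leh} showed how to compute cup products in this model. On this basis Li, Qin and Wang \cite{LQW1} proved that the cup product is stable in $n$. A Heisenberg monomial $\fa_\rho$ on $\|\rho\|$ points gives a class $\fa_\rho(n)\in H^*(\Xn)$ for each $n$, by adding unconstrained points. Their theorem says that
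\[
\fa_\rho(n)\cdot\fa_\sigma(n)=\sum_{\|\nu\|\le\|\rho\|+\|\sigma\|}d^\nu_{\rho\sigma}\,\fa_\nu(n)
\]
with coefficients that do not depend on $n$. These coefficients define the Hilbert ring of $X$, a free super-commutative algebra. The theorem has analogues for symmetric products \cite{QW} and for certain open surfaces \cite{LQW2}, and the operators underlying its proof are now known explicitly \cite{LS}.

The introduction of \cite{LQW1} records the expectation that similar results hold for quantum cohomology. To our knowledge this has remained open. Computations are available for $(\PP^2)^{[2]}$ \cite{Gra}, for the affine plane \cite{OkP} and for elliptic surfaces \cite{ObP}. There are vanishing theorems when $p_g>0$ \cite{HLQ}, and a wall-crossing formula to Donaldson--Thomas theory \cite{Ne1}. The closest results are the structure theorems of Li--Qin \cite{LQ} and Nesterov \cite{Ne2}, which treat the curve classes contracted by the Hilbert--Chow morphism.

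In this paper we confirm the expectation for all surfaces and all curve classes. The class of a rational curve in $\Xn$ is given by a curve class $\beta$ on $X$ and an integer $d$. We show that the $(\beta,d)$-part of the quantum product of $\fa_\rho(n)$ and $\fa_\sigma(n)$ is a linear combination of classes $\fa_\nu(n)$, with the same coefficients for all $n\ge0$, and with
\begin{equation}\label{intro}
\|\nu\|\le\|\rho\|+\|\sigma\|+\kappa(\beta),\qquad \kappa(\beta)=K_X\cdot\beta+b(\beta)
\end{equation}
(see Theorem~\ref{stability}). Here $b(\beta)$ is the dimension of the family of curves of class $\beta$ if $p_g=0$, and can be taken to be $0$ if $p_g>0$. The theorem also covers the big quantum product, and it holds in Chow groups. Its case $\beta=0$, $d=0$ recovers the stability, the bound and the leading term of \cite{LQW1}. We then construct a quantum Hilbert ring, which maps onto the quantum cohomology ring of every $\Xn$, and determine its structure (see Theorem~\ref{ring}).

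The correction $\kappa(\beta)$ in (\ref{intro}) cannot be lowered in general (see Theorem~\ref{sharp}). Equality occurs for every effective $\beta$ on a del Pezzo surface, for all large multiples of an ample class on any surface with $p_g=0$, and for $\beta=K_X$ on a regular surface with a smooth connected canonical curve. In the last two cases $\kappa(\beta)=g-1$, where $g$ is the genus of a curve of class $\beta$. For plane curves of degree $e$ the optimal correction is $e(e-3)/2$, so the classical bound fails exactly when $e\ge4$. We do not determine the optimal correction for every class on every surface.

Our proof shows that the logarithm of the generating series of Gromov--Witten classes is supported on connected curves in $X$. The bound then follows by counting dimensions. The idea of comparing a Hilbert scheme with products of smaller ones inside a non-separated space is due to J.~Li \cite{Li}, and was applied to contracted curves in \cite{LQ}. We use the stack of finite unramified maps for this purpose and cancel algebraic cycles on it, which works in any curve class. The combinatorics of the cancellation is that of the Mayer expansion in statistical mechanics. The use of a holomorphic two-form follows \cite{KL,HLQ}.

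Sect.~\ref{sec_gen} fixes notation and recalls known results. Sect.~\ref{sec_unr} contains the lemmas on unramified maps, and Sect.~\ref{sec_conn} the support theorem. The stability is proved in Sect.~\ref{sec_stab}, the ring is studied in Sect.~\ref{sec_ring}, and the sharpness is proved in Sect.~\ref{sec_sharp}.

\medskip\noindent
{\bf Conventions:} We work over $\mathbb C$. Cohomology groups and Chow groups $A_*$ have rational coefficients. Curve classes are taken modulo torsion. Pullbacks along projections are often omitted.

\section{Generalities}\label{sec_gen}

Let $X$ be a smooth connected projective surface with canonical class $K=K_X$. Put $\HH_n=H^*(\Xn)$ and $\HH=\bigoplus_n\HH_n$. Let $\fa_{-r}(\alpha)$, $r\ge1$, be the creation operators and $\vac$ the vacuum vector. Put ${\bf 1}_{-j}=\fa_{-1}(1_X)^j/j!$ for $j\ge0$.

\begin{definition}
Let $v=\sum_m v_m\in\HH$ with $v_m\in\HH_m$. The {\it size} $\|v\|$ is the largest $m$ with $v_m\ne0$, and $\|0\|=-\infty$. For $n\ge0$ put
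\[
v(n)=\sum_{m\le n}{\bf 1}_{-(n-m)}v_m\in\HH_n .
\]
\end{definition}

Thus $\sum_n v(n)=\exp(\fa_{-1}(1_X))\,v$. In particular the classes $v(n)$ determine $v$:
\begin{equation}\label{invert}
v_m=\sum_{n\le m}(-1)^{m-n}\,{\bf 1}_{-(m-n)}\,v(n).
\end{equation}

A {\it weighted set} is a finite set $J$ with integer weights $n_i\ge1$, $i\in J$. Write $|J|$ for its cardinality, $\|J\|=\sum n_i$, and $c_J=\prod(-1)^{n_i-1}/n_i$. Let $\Gamma_J^\circ\subset X^{[\|J\|]}\times X^J$ be the set of $(\xi,x)$ such that the $x_i$ are distinct and $\xi$ has length $n_i$ at $x_i$. Its closure $\Gamma_J$ is irreducible of dimension $\|J\|+|J|$. As a correspondence it induces the map
\[
\fa_J:H^*(X^J)\to\HH_{\|J\|},\qquad \otimes_i\alpha_i\mapsto\textstyle\prod_i\fa_{-n_i}(\alpha_i)\vac .
\]
The following identities are due to de Cataldo and Migliorini \cite{dCM}; see also \cite{NOY}.

\begin{theorem}\label{diagonal}
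As correspondences modulo rational equivalence,
\[
{}^t\Gamma_{J'}\circ\Gamma_J=c_J^{-1}\sum_{\sigma:J\cong J'}\sigma,\qquad
\Delta_{\Xn}=\sum_{\|J\|=n}\frac{c_J}{|\Aut\, J|}\,\Gamma_J\circ{}^t\Gamma_J .
\]
The first sum is over weight-preserving bijections and the second over isomorphism classes.
\end{theorem}

So $\HH$ is the direct sum of the images of the $\fa_J$, and $\fa_J$ is injective on $\Aut\, J$-invariants. The {\it Fock product} on $\HH$ is $\fa_J(\alpha)\circ\fa_{J'}(\alpha')=\fa_{J\sqcup J'}(\alpha\times\alpha')$. All of this holds equally for Chow groups.

Let $C$ be a prestable curve of genus $0$. A map $C\to\Xn$ is a subscheme $Z\subset C\times X$, finite and flat of degree $n$ over $C$. Its {\it divisor} is the effective divisor $D_Z=\pr_{X*}[Z]$, and its {\it degree} is
\[
\gamma=(\beta,d),\qquad \beta=[D_Z],\qquad d=\deg\pr_{C*}\cO_Z=\chi(\cO_Z)-n .
\]
The degree determines the homology class of the map \cite[\S2.3]{ObP}, and $K_{\Xn}$ has degree $K\cdot\beta$ on it. Let $H$ be very ample and $n\ge1$. Then the tautological bundle $\cO((n-1)H)^{[n]}$ is globally generated, so
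\begin{equation}\label{effective}
d\ge-(n-1)\,H\cdot\beta .
\end{equation}

For $k\ge2$ and $y_1,\dots,y_k\in\HH_n$ put
\[
\mu^n_\gamma(y_1,\dots,y_k)=\ev_{0*}\Big(\prod_{j=1}^k\ev_j^*y_j\cap[\Mb_{0,k+1}(\Xn,\gamma)]^\vir\Big)\in\HH_n .
\]
The virtual dimension is $2n+k-2-K\cdot\beta$. For a vector space $V$, let $V_\Lambda$ be the space of series $\sum v_{\beta,d}Q^\beta q^d$ with $v_{\beta,d}\in V$, where $\beta$ is effective or zero and $d$ is bounded below for each $\beta$. Put $\Lambda=\Q_\Lambda$. The quantum cohomology ring $QH^*(\Xn)$ is $(\HH_n)_\Lambda$ with the product
\[
y_1*y_2=\sum_{\beta,d}\mu^n_{\beta,d}(y_1,y_2)\,Q^\beta q^d .
\]
The operations with $k>2$ are the Taylor coefficients of the big quantum product.

\begin{definition}\label{kappa}
Let $\Div_\beta$ be the projective scheme of effective divisors of class $\beta$. If $p_g=0$, put $\cD_\beta=\Div_\beta$. If $p_g>0$, fix a nonzero holomorphic two-form $\theta$ with divisor $D_0$, and let $\cD_\beta\subset\Div_\beta$ be the finite set of divisors supported on $D_0$. Put
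\[
b(\beta)=\dim\cD_\beta,\qquad \kappa(\beta)=K\cdot\beta+b(\beta),
\]
where $\dim\emptyset=-\infty$. For $\beta\ne0$, let $b_c(\beta)\le b(\beta)$ be the dimension of the locus of connected members of $\cD_\beta$.
\end{definition}

Addition of effective divisors has finite fibers. Hence
\begin{equation}\label{superadd}
\kappa(0)=0,\qquad\kappa(\beta_1)+\kappa(\beta_2)\le\kappa(\beta_1+\beta_2).
\end{equation}

We use intersection theory on Deligne--Mumford stacks of finite type which need not be separated. By \cite[Theorem~2.1.12]{Kre}, their rational Chow groups are the groups of cycles modulo rational equivalence. They have projective pushforwards, and Gysin maps for regular local immersions and for vector bundle stacks, compatible with flat pullback. In particular a perfect obstruction theory \cite{BF} defines a virtual class, compatible with \'etale pullback.

If $g:N\to U$ is a map to a smooth stack of this kind and $\Gamma\subset U$ is integral and closed, then $g^*[\Gamma]\cap\xi=\Delta_U^!(\xi\times[\Gamma])$ is a class supported on $g^{-1}(\Gamma)$. This operation is compatible with \'etale pullback on $N$ and on $U$.

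\section{Unramified maps and disjoint unions}\label{sec_unr}

In this section we build one moduli stack which receives \'etale maps from the spaces of stable maps to all products of Hilbert schemes with $m$ points in total. Fix $m\ge1$, $k\ge2$ and a degree $\gamma$, and write $\Mb=\Mb_{0,k+1}$.

Let $\cU^m$ be the stack whose objects over $T$ are the unramified maps $Z\to T\times X$ with $Z$ finite locally free of degree $m$ over $T$. It is open in the Hilbert stack of points, so it is algebraic with affine diagonal \cite{Ryd}. For a composition ${\bf m}=(m_1,\dots,m_r)$ of $m$ into positive parts, abstract disjoint union defines a map
\[
\phi_{\bf m}:Y_{\bf m}=X^{[m_1]}\times\dots\times X^{[m_r]}\to\cU^m .
\]
For $r=1$ it is an open immersion. If $\|J\|=m$, let $\widetilde\Gamma_J$ be the closure of $\Gamma_J^\circ$ in $\cU^m\times X^J$.

\begin{lemma}\label{etale}
{\rm (i)} The maps $\phi_{\bf m}$ are representable, \'etale and jointly surjective. So $\cU^m$ is a smooth Deligne--Mumford stack of finite type.

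{\rm (ii)} We have $\phi_{\bf m}^*[\widetilde\Gamma_J]=\sum[\Gamma_{J^1}]\times\dots\times[\Gamma_{J^r}]$, summed over the ordered decompositions $J=J^1\sqcup\dots\sqcup J^r$ with $\|J^a\|=m_a$.
\end{lemma}

\begin{proof}
(i) A lifting of $Z$ to $Y_{\bf m}$ is a decomposition of $Z$ into open and closed subschemes $Z_a$ of degree $m_a$, each embedded in $T\times X$. Such a decomposition extends uniquely over a nilpotent thickening of $T$, and the pieces stay embedded by Nakayama's lemma. So $\phi_{\bf m}$ is representable and \'etale. A local Artin scheme which is unramified over $X$ is embedded, and this gives the surjectivity.

(ii) Preimages under \'etale maps preserve closures and reducedness. A lifting of $(\xi,x)\in\Gamma^\circ_J$ distributes the points $x_i$ among the $r$ factors. So the preimage of $\Gamma_J^\circ$ is the disjoint union of one dense open subset in each of the listed products.
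\end{proof}

Let $\Mb_{\bf m}$ be the proper stack of $(k+1)$-pointed genus $0$ stable maps to $Y_{\bf m}$ whose $r$ degrees add up to $\gamma$. By (\ref{effective}), only finitely many splittings of $\gamma$ occur.

The stack of all maps from $(k+1)$-pointed prestable curves of genus $0$ to $\cU^m$ is algebraic, locally of finite type, and has quasi-compact separated diagonal. This follows from \cite[Theorem~1.2]{HR}, since the source curves are proper and flat and the target has affine diagonal. By Lemma~\ref{etale}~(i), a lifting of such a map to $Y_{\bf m}$ extends uniquely along every infinitesimal deformation. So composition with $\phi_{\bf m}$ is a representable \'etale map from $\Mb_{\bf m}$ to this stack, and we denote it again by $\phi_{\bf m}$.

\begin{definition}
Let $\fM$ be the union of the open images of the $\Mb_{\bf m}$.
\end{definition}

This is a Deligne--Mumford stack of finite type, with evaluation maps $\ev_j:\fM\to\cU^m$ and a stabilization map $\fM\to\Mb$. A point of $\fM$ is a finite unramified map $Z\to C\times X$ such that each connected component of $Z$ is embedded. The formulas of Sect.~\ref{sec_gen} define $D_Z$ and give back $\gamma$.

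Let $\pi$ be the universal curve over $\fM$ and $f$ the universal map. The canonical map from $(R\pi_*f^*T_{\cU^m})^\vee$ to the cotangent complex of $\fM$ over the stack of prestable curves pulls back on each $\Mb_{\bf m}$ to the usual obstruction theory \cite{Be1}. It is therefore a perfect obstruction theory, and
\begin{equation}\label{virpull}
\phi_{\bf m}^*[\fM]^\vir=[\Mb_{\bf m}]^\vir .
\end{equation}

\begin{lemma}\label{cosection}
Suppose $p_g>0$. The obstruction sheaf of $\fM$ has a cosection whose zero scheme $\fM(\theta)$ contains only points with $D_Z\in\cD_\beta$. The class $[\fM]^\vir$ is the pushforward of a localized class on $\fM(\theta)$. Where $\fM$ is smooth with obstruction bundle of rank $l$ and $\fM(\theta)$ has codimension $l$, the localized class is $(-1)^l[\fM(\theta)]$.
\end{lemma}

\begin{proof}
The form $\theta$ induces a two-form on each $X^{[n]}$, nondegenerate on $(X\setminus D_0)^{[n]}$ \cite{Bea}. The sums of these forms on the $Y_{\bf m}$ agree over the dense locus of distinct points, so they descend to $\cU^m$. By \cite[\S6]{KL}, a two-form on the target gives a cosection, which vanishes exactly at the maps whose differential lies in the kernel of the form. The construction commutes with \'etale maps of targets, so it gives a cosection on $\fM$.

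Suppose that $D_Z$ has a component outside $D_0$. Near a general point of some component of $C$, the part of $Z$ away from $D_0$ is then a nonconstant map to some $(X\setminus D_0)^{[m']}$. This space is a local factor of the target on which the form is nondegenerate. So the cosection does not vanish at $Z$.

The intrinsic normal cone lies set-theoretically in the kernel of the cosection \cite[\S4]{KL}; this statement is \'etale local. The localized class is then constructed as in \cite{KL}, and separatedness is not needed. Namely, a component of the cone lying over $\fM(\theta)$ is intersected with the zero section there. For any other component, blow up $\fM(\theta)$, intersect the proper transform with the zero section of the kernel bundle stack and with minus the exceptional divisor, and push forward. In the smooth case of the statement this gives $(-1)^l$ times the localized top Chern class of the dual obstruction bundle, which is $[\fM(\theta)]$.
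\end{proof}

Let $I$ be a finite set and $p:\fM\times X^I\to\Mb\times X^I$ the natural map. It need not be proper, but each $p\circ\phi_{\bf m}$ is proper. Define
\[
\Tr:A_*(\fM\times X^I)\to A_*(\Mb\times X^I),\qquad
\Tr=\sum_{{\bf m}=(m_1,\dots,m_r)}\frac{(-1)^{r-1}}{r}\,(p\circ\phi_{\bf m})_*\,\phi_{\bf m}^* .
\]
For an integral closed substack $V\subset\fM\times X^I$, define the cycle $p_*[V]$ by the usual rule. It is zero if $\dim p(V)<\dim V$. Otherwise it is $[\overline{p(V)}]$ times the number of points $z$ in a general fiber of $p|_V$, counted with weights $1/|\Aut\, z|$.

\begin{lemma}\label{trace}
There is a constructible function $\omega$ on $\fM$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\Tr[V]=\omega(V)\,p_*[V]$, where $\omega(V)$ is the value at a general point of $V$.
\item[{\rm (ii)}] $\omega=1$ if $Z$ is connected, and $\omega=0$ if the image of $Z$ in $C\times X$ is disconnected.
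\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\fM$, let $N_r(z)$ be the total number of points in the fibers $\phi_{\bf m}^{-1}(z)$, over all $\bf m$ with $r$ parts. Put $\omega=\sum_r(-1)^{r-1}N_r/r$. Since $\phi_{\bf m}$ is representable and \'etale, $\phi_{\bf m}^{-1}(V)$ is reduced and all its components dominate $V$. Counting points in a general fiber gives (i).

A lifting of $z$ to $Y_{\bf m}$ is constant on a component of $C$ exactly when the map to $\cU^m$ is. So every lifting is stable, and it has total degree $\gamma$. Let $G$ be the graph whose vertices are the connected components of $Z$, two of them being joined if their images in $C\times X$ meet. Then $N_r(z)$ is the number of proper colorings of $G$ which use each of $r$ given colors. The chromatic polynomial of $G$ is $P_G(t)=\sum_rN_r(z)\binom tr$, and therefore $\omega(z)=P_G'(0)$. If $G$ is one vertex, then $P_G=t$. If $G$ is disconnected, then $P_G$ is a product of two polynomials divisible by $t$. This proves (ii).
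\end{proof}

\section{Connected Gromov--Witten classes}\label{sec_conn}

In this section we write the Gromov--Witten classes in the Nakajima basis, take their logarithm, and find its support.

A {\it labelled set} is a weighted set with a decomposition $I=I_0\sqcup\dots\sqcup I_k$. It is {\it balanced of size $m$} if $\|I_j\|=m$ for all $j$. Let $\cR$ be the set of rules $F$ which assign to each labelled set $I$ an element $F(I)\in A^*(\Mb\times X^I)_\Lambda$, compatibly with isomorphisms. It is a commutative ring under
\[
(FG)(I)=\sum_{J\subset I}F(J)\cdot G(I\setminus J).
\]
We write $F_\gamma$ for the coefficient of $Q^\beta q^d$, and $F_\beta$ for the coefficient of $Q^\beta$, which is a Laurent series in $q$. If $F(\emptyset)=0$, then $\exp F$ and $\log(1+F)$ are defined by finite sums on each $I$.

\begin{definition}
Define $\Omega\in\cR$ by $\Omega(\emptyset)=1$, by $\Omega(I)=0$ for unbalanced $I$, and by
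\[
\Omega_\gamma(I)=p_*\Big(\prod_{j=0}^k\ev_j^*[\Gamma_{I_j}]\cap\big([\Mb_{0,k+1}(X^{[m]},\gamma)]^\vir\times[X^I]\big)\Big)
\]
for $I$ balanced of size $m\ge1$, where $p$ is the map to $\Mb\times X^I$. The {\it connected classes} are the values of $\Theta=\log\Omega$.
\end{definition}

For $\beta\ne0$, let $S^I_\beta\subset X^I$ be the closure of the set of tuples which lie on a connected member of $\cD_\beta$. Let $S_0^I$ be the small diagonal. Then
\begin{equation}\label{dimS}
\dim S^I_\beta\le b_c(\beta)+|I|\quad(\beta\ne0),\qquad\dim S_0^I\le2 .
\end{equation}

\begin{theorem}\label{support}
We have $\Theta(I)=0$ unless $I$ is balanced of some size $m\ge1$. In that case $\Theta_\gamma(I)$ is represented by a cycle supported on $\Mb\times S^I_\beta$, of dimension
\begin{equation}\label{dimension}
2m+k-2-K\cdot\beta-\sum_{j=0}^k(m-|I_j|).
\end{equation}
\end{theorem}

\begin{proof}
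A union of balanced sets is balanced, which gives the first claim. The class $\Omega_\gamma(I)$ has dimension (\ref{dimension}). The corresponding codimension in $\Mb\times X^I$ is additive in $(I,\beta)$, so $\Theta_\gamma(I)$ has this dimension too.

On $\fM\times X^I$ consider the class
\[
\zeta_I=\prod_{j=0}^k\ev_j^*[\widetilde\Gamma_{I_j}]\cap\big([\fM]^\vir\times[X^I]\big).
\]
Behrend's product formula \cite{Be2} says that the Gromov--Witten class of a product of smooth projective varieties is the product over $\Mb$ of the Gromov--Witten classes of the factors, modulo rational equivalence. Together with (\ref{virpull}) and Lemma~\ref{etale}~(ii), it gives
\[
(p\circ\phi_{\bf m})_*\phi_{\bf m}^*\zeta_I=\sum\big(\Omega(J^1)\cdots\Omega(J^r)\big)_\gamma .
\]
The sum is over the ordered decompositions of $I$ into balanced sets $J^a$ of size $m_a$. Summing over $\bf m$, we obtain
\begin{equation}\label{ThetaTr}
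\Theta_\gamma(I)=\Tr(\zeta_I).
\end{equation}

The class $\zeta_I$ is supported on the closed locus where $(\ev_j,x_{I_j})\in\widetilde\Gamma_{I_j}$ for all $j$ and, if $p_g>0$, the map lies in $\fM(\theta)$. Represent it by a cycle $\sum n_V[V]$ in this locus. At every point of such a $V$, we have $D_Z\in\cD_\beta$, and all the $x_i$ lie in the image of $Z$ in $X$.

By Lemma~\ref{trace}, $V$ contributes to (\ref{ThetaTr}) only if this image is connected at a general point of $V$. The image is then a single point if $\beta=0$, and it is the support of $D_Z$ if $\beta\ne0$. In both cases $p(V)\subset\Mb\times S^I_\beta$.
\end{proof}

\section{The quantum stability}\label{sec_stab}

In this section we deduce the stability from Theorem~\ref{support}. The first lemma accounts for the unconstrained points, and the second is the dimension count.

Let $I$ be a labelled set, and put $f_j=\|I_0\|-\|I_j\|$ for $1\le j\le k$. If all $f_j\ge0$, let $I^+$ be the balanced set obtained by adding $f_j$ elements of weight $1$ to each $I_j$. For $F\in\cR$ put
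\[
\overline F(I)=\frac1{f_1!\cdots f_k!}\,\pr_*F(I^+)\in A^*(\Mb\times X^I)_\Lambda .
\]
If some $f_j<0$, put $\overline F(I)=0$. Let ${\bf e}\in\cR$ take the value $1$ when $I=I_0$ is a single element of weight $1$, and $0$ otherwise.

An element $F\in\cR$ defines a multilinear operation on $\HH$. For $v_j=\fa_{I_j}(\alpha_j)$ it is
\[
F[v_1,\dots,v_k]=\sum_{I_0}\frac{c_{I_0}}{|\Aut\, I_0|}\,
\fa_{I_0}\Big(\pr_{X^{I_0}*}\big(F(I)\cdot(\alpha_1\times\dots\times\alpha_k)\big)\Big)\in\prod_n(\HH_n)_\Lambda ,
\]
where $I_0$ runs over the isomorphism classes of weighted sets and $I=I_0\sqcup\dots\sqcup I_k$.

\begin{lemma}\label{kernel}
Put $\Psi=\overline\Theta-{\bf e}$ and $\cK=\exp\Psi$. Then
\[
\sum_{n\ge0}\mu^n_\gamma(v_1(n),\dots,v_k(n))=\exp(\fa_{-1}(1_X))\,\cK_\gamma[v_1,\dots,v_k].
\]
\end{lemma}

\begin{proof}
If $\|I_0\|=n\ge\|I_j\|$, then $v_j(n)=\fa_{I_j^+}(\alpha_j\times1)/f_j!$. So by Theorem~\ref{diagonal} the left side is $\overline\Omega_\gamma[v_1,\dots,v_k]$.

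The map $F\mapsto\overline F$ is multiplicative on elements which vanish on unbalanced sets. Indeed, a balanced subset of $I^+$ with a given intersection $J$ with $I$ is obtained by choosing $\|J_0\|-\|J_j\|$ of the $f_j$ added elements for each $j$, and the binomial coefficients match the factorials. Hence $\overline\Omega=\exp\overline\Theta=\exp({\bf e})\,\cK$. Finally $({\bf e}F)[v_1,\dots,v_k]=\fa_{-1}(1_X)\,F[v_1,\dots,v_k]$ directly from the definition.
\end{proof}

By \cite{Kee}, $A^*(\Mb\times X^I)=A^*(\Mb)\otimes A^*(X^I)$. We say that a class in $A^e(\Mb)\otimes A^*(X^I)$ has {\it excess}
\[
\epsilon=\|I_0\|-\sum_{j=1}^k\|I_j\|+e .
\]
The excess is additive under multiplication in $\cR$.

\begin{lemma}\label{excess}
{\rm (i)} For $\beta\ne0$, every nonzero component of $\Psi_\beta$ has excess at most $K\cdot\beta+b_c(\beta)$.

{\rm (ii)} Every nonzero component of $\Psi_0$ has excess at most $0$, and equality requires $|I|=2$.
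\end{lemma}

\begin{proof}
Put $m=\|I_0\|$. Since $m-|I_j^+|=\|I_j\|-|I_j|$, formula (\ref{dimension}) shows that the component of $\overline\Theta_\gamma(I)$ of excess $\epsilon$ lies in $A^e(\Mb)\otimes A_\delta(X^I)$, where
\[
\delta=\epsilon+|I|-K\cdot\beta .
\]
The projection $X^{I^+}\to X^I$ maps $S^{I^+}_\beta$ into $S^I_\beta$. By Theorem~\ref{support}, the component therefore vanishes unless $\delta\le\dim S^I_\beta$. Now (i) follows from (\ref{dimS}).

For $\beta=0$ we get $\epsilon\le2-|I|$, which proves (ii) when $|I|\ge2$. If $|I|=1$, a nonzero component has $I=I_0$ and $m+e\le1$. So $m=1$. Only constant maps to $X^{[1]}=X$ are then involved, and $\overline\Theta_0(I)=\overline\Omega_0(I)=1$. This is the term $\bf e$, which was subtracted.
\end{proof}

\begin{theorem}[Quantum stability]\label{stability}
Let $X$ be a smooth projective surface, $\gamma=(\beta,d)$ a degree, $k\ge2$, and $v_1,\dots,v_k\in\HH$. There is a unique $w=w_\gamma(v_1,\dots,v_k)\in\HH$ such that
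\[
\mu^n_\gamma(v_1(n),\dots,v_k(n))=w(n)\qquad\text{for all }n\ge0 .
\]
It satisfies
\begin{equation}\label{bound}
\|w\|\le\|v_1\|+\dots+\|v_k\|+\kappa(\beta)-(k-2).
\end{equation}
If $k=2$ and $\beta=0$, then modulo terms of size less than $\|v_1\|+\|v_2\|$, the class $w$ equals $v_1\circ v_2$ for $d=0$ and vanishes for $d\ne0$. The same statements hold with Chow groups in place of cohomology.
\end{theorem}

\begin{proof}
Uniqueness follows from (\ref{invert}). By linearity we may take $v_j=\fa_{I_j}(\alpha_j)$. Put $w=\cK_\gamma[v_1,\dots,v_k]$. By Lemma~\ref{excess} and (\ref{superadd}), every nonzero component of $\cK_\beta$ has excess at most $\kappa(\beta)$. Only components with $e=k-2$ survive integration over $\Mb$. So $w$ is a finite sum and satisfies (\ref{bound}). Lemma~\ref{kernel} gives the required identity.

Let $k=2$, so that $\Mb$ is a point. By Lemma~\ref{excess}~(ii), the part of $\Psi_0$ of excess $0$ lives on the sets $I$ which consist of one element of $I_0$ and one element of $I_1\sqcup I_2$, of equal weight. For such $I$ we have $\Psi(I)=\overline\Omega(I)=c_{I_0}^{-1}[\Delta_X]$, by Theorem~\ref{diagonal} and because $1$ is the unit for $*$. So for general $I$, the part of $\cK_0(I)$ of excess $0$ is $c_{I_0}^{-1}$ times the sum of the graphs of all isomorphisms $I_1\sqcup I_2\cong I_0$. The corresponding operation is the Fock product.

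All the identities and vanishings used hold modulo rational equivalence, so the proof applies to Chow groups without change.
\end{proof}

As in \cite{LQW1}, fix a homogeneous basis $S$ of $H^*(X)$ containing $1_X$. The Heisenberg monomials in this basis form a basis $\{\fa_\rho\}$ of $\HH$, indexed by partition-valued functions $\rho$ on $S$ which are strict on odd classes. Put $\|\rho\|=\|\fa_\rho\|$. Call $\rho$ {\it reduced} if $\fa_\rho$ has no factor $\fa_{-1}(1_X)$. The classes $\fa_\rho(n)$ with $\rho$ reduced and $\|\rho\|\le n$ form a basis of $\HH_n$.

\begin{corollary}\label{polynomial}
Put $N=\|\rho\|+\|\sigma\|+\kappa(\beta)$.
\begin{enumerate}
\item[{\rm (i)}] The $Q^\beta$-coefficient of $\fa_\rho(n)*\fa_\sigma(n)$ is determined for all $n$ by its values for $n\le N$. The powers of $q$ occurring in it are bounded below independently of $n$.
\item[{\rm (ii)}] In the reduced basis, the coefficient of $Q^\beta q^d\,\fa_\nu(n)$ in $\fa_\rho(n)*\fa_\sigma(n)$ is given, for all $n\ge\|\nu\|$, by a polynomial in $n$ of degree at most $N-\|\nu\|$.
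\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from (\ref{invert}), (\ref{bound}) and (\ref{effective}). For (ii), expand $w$ in the monomials $\fa_{-1}(1_X)^j\fa_\nu$ with $\nu$ reduced. Then $j\le N-\|\nu\|$, and $(\fa_{-1}(1_X)^j\fa_\nu)(n)=j!\binom{n-\|\nu\|}{j}\fa_\nu(n)$.
\end{proof}

\section{The quantum Hilbert ring}\label{sec_ring}

In this section we assemble the stable structure constants into a ring and determine it.

\begin{definition}
The {\it quantum Hilbert ring} of $X$ is
\[
\QH=\prod_\beta\big(\HH\otimes\Q((q))\big)\,Q^\beta ,
\]
with the product $u\star v=\sum_{\beta,d}w_{\beta,d}(u,v)\,Q^\beta q^d$ for $u,v\in\HH$, extended to series.
\end{definition}

The product is well defined. Indeed, for fixed $u,v,\beta$ the classes $w_{\beta,d}(u,v)$ lie in one finite-dimensional space by (\ref{bound}), and they vanish for $d\ll0$ by Corollary~\ref{polynomial}. The constant term $w_{0,0}$ is the product of the Hilbert ring of \cite{LQW1}.

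Let $\mathbb S$ be the free super-commutative $\Q$-algebra on symbols $x_{r,c}$, where $r\ge1$, $c\in S$, and $x_{r,c}$ has degree $2r-2+\deg c$.

\begin{theorem}\label{ring}
{\rm (i)} The ring $\QH$ is associative and super-commutative with unit $\vac$. For every $n$, the map $v\mapsto v(n)$ is a surjective homomorphism $\QH\to QH^*(\Xn)$.

{\rm (ii)} Sending $x_{r,c}$ to $\fa_{-r}(c)\vac$ defines an isomorphism of $\Lambda$-algebras
\[
\prod_\beta\big(\mathbb S\otimes\Q((q))\big)\,Q^\beta\ \cong\ \QH .
\]
If $-K$ is ample, the same holds with direct sums over $\beta$ in place of products.
\end{theorem}

\begin{proof}
(i) The maps $v\mapsto v(n)$ are multiplicative by Theorem~\ref{stability}. They are surjective since $v(n)=v$ for $v\in\HH_n$, and jointly injective by (\ref{invert}). So the ring axioms pass from the $QH^*(\Xn)$ to $\QH$.

(ii) The homomorphism exists by (i). First work modulo the terms with $\beta\ne0$. By the leading term in Theorem~\ref{stability}, a monomial $\prod x_{r_i,c_i}$ maps to $\prod\fa_{-r_i}(c_i)\vac$ plus terms of smaller size. So $\mathbb S\otimes\Q((q))\to\HH\otimes\Q((q))$ is bijective. Induction on $H\cdot\beta$, for $H$ ample, now shows that the whole map is bijective.

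The map is homogeneous if $\deg Q^\beta=-2K\cdot\beta$ and $\deg q=0$. When $-K$ is ample, each degree involves only finitely many $\beta$. Taking the sum of the homogeneous parts gives the last claim.
\end{proof}

For example, the uncompleted quantum Hilbert ring of $\PP^2$ is a polynomial ring over $\Q((q))[Q]$, with three generators for each $r\ge1$.

\section{The sharpness of the bound}\label{sec_sharp}

In this section we show that (\ref{bound}) is often an equality. We take $k=2$, and replace all classes by their images in cohomology. Call an effective class $\beta\ne0$ {\it sharp} if
\[
\|w_{\beta,d}(u,v)\|=\|u\|+\|v\|+\kappa(\beta)>-\infty
\]
for some $d$ and some $u,v\in\HH$. By the divisor equation, inserting copies of $\fa_{-1}(H)\vac$ with $H$ ample then gives equality in (\ref{bound}) for every $k\ge2$.

For $\beta\ne0$, let $\vartheta_\beta$ be the part of $\Psi_\beta$ of excess $K\cdot\beta+b_c(\beta)$. When $\cD_\beta\ne\emptyset$, put
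\begin{equation}\label{Tbeta}
T_\beta=\sum_{r\ge1}\frac1{r!}\sum\vartheta_{\beta_1}\cdots\vartheta_{\beta_r},
\end{equation}
where the inner sum is over nonzero classes with $\sum\beta_i=\beta$ and $\sum b_c(\beta_i)=b(\beta)$. For such a decomposition, the general member of some component of $\cD_\beta$ of maximal dimension is a sum of connected members of the $\cD_{\beta_i}$.

\begin{lemma}\label{criterion}
The class $\beta$ is sharp if and only if $T_\beta\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{excess}, the part of $\cK_\beta$ of excess $\kappa(\beta)$ is $UT_\beta$, where $U$ is the part of $\exp\Psi_0$ of excess $0$. As $U(\emptyset)=1$, the element $U$ is invertible. If $\beta$ is sharp, then $UT_\beta\ne0$. Conversely, a nonzero element defines a nonzero operation, by the K\"unneth formula, Poincar\'e duality and the injectivity of $\fa_{I_0}$ on invariants.
\end{proof}

\begin{lemma}\label{chi}
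Let $C$ be prestable of genus $0$, and let $Z\subset C\times X$ be nonempty, finite and flat over $C$. If $D_Z=0$, then $\chi(\cO_Z)\ge1$. If $D=D_Z$ is a smooth connected curve of genus $g$, then $\chi(\cO_Z)\ge1-g$. If equality holds, then $Z\subset C\times D$, and $Z$ defines a map of degree one from $C$ to a complete linear system on $D$.
\end{lemma}

\begin{proof}
The sheaf $R^1\pr_{X*}\cO_Z$ is a quotient of $R^1\pr_{X*}\cO_{C\times X}=0$. So $\chi(\cO_Z)=\chi(\mathcal F)$ with $\mathcal F=\pr_{X*}\cO_Z$. If $D_Z=0$, then $\mathcal F$ is nonzero of finite length.

In the second case $\mathcal F$ has length one at the generic point of $D$, and finite support off $D$. Let $D'$ be the scheme-theoretic image of $Z$ in $X$. The cokernel of $\cO_{D'}\hookrightarrow\mathcal F$ and the kernel of $\cO_{D'}\twoheadrightarrow\cO_D$ have finite length. So $\chi(\mathcal F)\ge\chi(\cO_D)$, and equality forces $D'=D$. Then $Z$ is a family of divisors on $D$. They are linearly equivalent because $C$ has genus $0$. The degree of the map to the linear system is the degree of $Z\to D$, which is one.
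\end{proof}

\begin{lemma}\label{smooth}
The class $\beta\ne0$ is sharp, and $T_\beta=\vartheta_\beta$, in each of the following cases.
\begin{enumerate}
\item[{\rm (a)}] $p_g=0$, $b(\beta)=\beta\cdot(\beta-K)/2$, and the general member of each component of $\Div_\beta$ of maximal dimension is smooth and connected.
\item[{\rm (b)}] $p_g>0$, $H^1(\cO_X)=0$, $\beta=K$, and $D_0$ is a smooth connected curve.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $b=b(\beta)$, and define $g$ by $2g-2=\beta\cdot(\beta+K)$. In both cases $\kappa(\beta)=g-1$, and only $r=1$ occurs in (\ref{Tbeta}). So we must find a nonzero component of $\overline\Theta_\beta$ of excess $g-1$.

Choose $s\ge\max(b,g+1)$, and put $m=s+g$ and $d=1-g-m$. Let $I_0,I_1,I_2$ consist of $m$, $s$ and $1$ elements of weight $1$. The excess is $g-1$. Let $\eta\in A^*(X^I)$ be the class of the following conditions: $b$ of the coordinates in $I_0$ are general points of $X$, and each other coordinate lies on its own general hyperplane section. We choose the points first, and then the hyperplanes for $I_0$, $I_1$, $I_2$ in this order. The codimension of $\eta$ is $b+|I|$, which is the dimension of $\overline\Theta_\gamma(I)$. By (\ref{ThetaTr}), it suffices to show that
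\begin{equation}\label{count}
\deg\Tr(\zeta_{I^+}\cdot\eta)\ne0 .
\end{equation}
The zero-cycle $\zeta_{I^+}\cdot\eta$ is supported on the locus $\mathfrak Y\subset\fM\times X^{I^+}$ where all the incidence conditions hold and, in case (b), the map lies in $\fM(\theta)$. By Lemma~\ref{trace}, only the points of $\mathfrak Y$ at which $Z$ has connected image contribute.

\smallskip
{\it Step 1: the contributing points.} At such a point, $D=D_Z$ equals $D_0$ in case (b). In case (a) it passes through the $b$ general points. The members of $\Div_\beta$ through these points form a finite nonempty set, and they are all smooth and connected.

We have $\chi(\cO_Z)=1-g$. Apply Lemma~\ref{chi} to the connected components of $Z$. One of them has divisor $D$ and the others have divisor $0$. It follows that $Z$ is connected, and that it defines a map $f$ of degree one from $C$ to the linear system $|A|$ on $D$, where $A=f(p_0)$ is the image of the marked point $p_0$.

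The conditions on $I_0$ leave a finite nonempty set of choices for $A$, all reduced. Since $m\ge2g+1$, the system $|A|$ is very ample of dimension $s$. The conditions on $I_1$ say that $f(p_1)$ contains one of finitely many general $s$-tuples of points of $D$. Each tuple lies on a unique member of $|A|$. This member is general, so it is reduced and disjoint from $A$. It spans with $A$ a pencil without base points. Likewise $f(p_2)$ is one of finitely many general members of this pencil.

Hence $C=\PP^1$, the scheme $Z\cong D$ is the graph of a map $D\to\PP^1$, and the three marked fibers are reduced. Conversely, each of these choices gives points of $\mathfrak Y$. For this, note in case (b) that the two-form on $X^{[m]}$ vanishes at reduced subschemes of $D_0$, so that these maps lie in $\fM(\theta)$.

So the contributing points form a finite nonempty set, and $\omega=1$ at each of them. They are isolated in $\mathfrak Y$, because the condition that $Z$ be smooth and connected is open.

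\smallskip
{\it Step 2: their multiplicities.} Near such a point, $\fM$ parametrizes a smooth curve in $X$ together with a map of degree $m$ from it to $\PP^1$. Since $2m>2g-2$, it is smooth over $\Div_\beta$ of relative dimension $2m+1-g$.

In case (a) the local dimension of $\fM$ is at most $b+2m+1-g=2m-K\cdot\beta$, the virtual dimension. So the virtual class is the fundamental class there.

In case (b), $\Div_\beta$ is locally $|K|$. So $\fM$ is smooth, with obstruction bundle of rank $p_g-1$. The locus $\fM(\theta)$ is set-theoretically the fiber over $D_0$, of codimension $p_g-1$. By Lemma~\ref{cosection} the localized class is $(-1)^{p_g-1}[\fM(\theta)]$.

The $\Gamma_{I_j^+}$ are smooth over reduced subschemes. So in both cases the multiplicity of our point is, up to one fixed sign, the multiplicity of an isolated proper intersection of an effective cycle with a local complete intersection. It is positive by \cite[Proposition~7.1]{Ful}. This proves (\ref{count}).
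\end{proof}

\begin{lemma}\label{exceptional}
Let $E$ be a $(-1)$-curve on a del Pezzo surface. Then $aE$ is sharp for every $a\ge1$.
\end{lemma}

\begin{proof}
Here $\kappa(aE)=-a$. Choose $H$ very ample with $H\cdot E=1$, and put $\gamma_0=(E,1-a)$. By (\ref{effective}), if two degrees of curves in $X^{[a]}$ add up to a multiple of $\gamma_0$, then both are multiples of $\gamma_0$. So $y_1\bullet y_2=\sum_{j\ge0}t^j\mu^a_{j\gamma_0}(y_1,y_2)$ is an associative product.

Consider a map to $X^{[a]}$ of degree $j\gamma_0$ with $j\ge1$. No connected component of $Z$ is contracted in $X$, since otherwise (\ref{effective}), applied to that component and to its complement, would give $d>j(1-a)$. So the map lands in the locus of subschemes supported on $E$, which has dimension $a$. The two-pointed moduli space has virtual dimension $2a-1+j$. Hence the two-point invariants vanish for $j\ge2$.

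For $j=1$, Lemma~\ref{chi} shows that the maps are the lines in $P=E^{[a]}\cong\PP^a$. The two-pointed moduli space is irreducible of the expected dimension $2a$. So its virtual class pushes forward to $c\,[P\times P]$ with $c>0$. Put $h=(\fa_{-1}(H)\vac)(a)$, which restricts to the hyperplane class on $P$. The divisor equation gives
\[
h\bullet y=h\cdot y+c\,t\,\Big(\int_Py\Big)[P].
\]
Therefore the $a$-th $\bullet$-power of $h$ is $h^a$. The normal bundle of $P$ is $\cO_E(-1)^{[a]}\cong\cO_P(-1)^{\oplus a}$, so $\int_P[P]=(-1)^a$. Multiplying $h^a$ by $h$ a total of $a$ times and taking the coefficient of $t^a$, we obtain
\[
\mu^a_{a\gamma_0}(h^a,h^a)=\pm c^a[P]\ne0 .
\]

Regard $u=h^a\in\HH_a$ as an element of $\HH$ of size $a$, and put $w=w_{a\gamma_0}(u,u)$. For $n<a$ we have $u(n)=0$, so $w(n)=0$. But $w(a)\ne0$. By (\ref{invert}), $\|w\|\ge a=2\|u\|+\kappa(aE)$.
\end{proof}

\begin{theorem}\label{sharp}
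The bound (\ref{bound}) is attained, for every $k\ge2$, in each of the following cases.
\begin{enumerate}
\item[{\rm (i)}] $X$ is a del Pezzo surface and $\beta\ne0$ is any effective class.
\item[{\rm (ii)}] $p_g=0$ and $\beta$ is a sufficiently large multiple of an ample class.
\item[{\rm (iii)}] $H^1(\cO_X)=0$, $\beta=K$, and $|K|$ contains a smooth connected curve.
\end{enumerate}
In cases {\rm (ii)} and {\rm (iii)}, $\kappa(\beta)=\beta\cdot(\beta+K)/2$.
\end{theorem}

\begin{proof}
Case (iii) is Lemma~\ref{smooth}~(b); note that $\kappa(K)=K^2$ for every choice of $\theta$. In case (ii), all line bundles of class $\beta$ are very ample and have no higher cohomology. So $\Div_\beta$ is a projective bundle over the corresponding components of the Picard scheme, of dimension $\beta\cdot(\beta-K)/2$ by Riemann--Roch. By Bertini's theorem, Lemma~\ref{smooth}~(a) applies.

For (i) we use the standard description of linear systems on a del Pezzo surface (see \cite{Har}). The general member of $|\beta|$ has the form
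\[
D_1+\dots+D_l+\sum_i a_iE_i,\qquad l\ge0,
\]
with pairwise disjoint smooth connected curves $D_j$ and $E_i$. The $E_i$ are fixed $(-1)$-curves. The $D_j$ are general members of one nef linear system $|\beta'|$, of dimension $\beta'\cdot(\beta'-K)/2$, and $l\ge2$ occurs only for a pencil of conics. So the decompositions in (\ref{Tbeta}) consist of $l$ copies of $\beta'$ and an arbitrary decomposition of each $a_iE_i$. That is,
\[
T_\beta=\frac{1}{l!}\,\vartheta_{\beta'}^{\,l}\prod_iT_{a_iE_i}.
\]
Each factor is nonzero by Lemmas~\ref{criterion}, \ref{smooth} and \ref{exceptional}.

Since $X$ has no odd cohomology, the map $F\mapsto\sum_IF(I)/|\Aut\, I|$ identifies the cohomological version of $\cR$, with coefficients in $\Q((q))$, with a formal power series ring. Its variables are indexed by a label $j\in\{0,1,2\}$, a weight, and an element of $S$. This ring is a domain. Hence $T_\beta\ne0$, and $\beta$ is sharp by Lemma~\ref{criterion}.
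\end{proof}

\end{document}
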